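\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Anc}{\mathsf{Anc}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\lca}{\mathsf{LCA}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\aplca}{\textsf{AP-LCA}}
\newcommand{\apver}{\textsf{AP-Ver-LCA}}
\newcommand{\ver}{\textsf{Ver-LCA}}
\newcommand{\exact}[1]{\textsf{AP-Exact$#1$-LCA}}
\newcommand{\atleast}[1]{\textsf{AP-AtLeast$#1$-LCA}}
\newcommand{\lst}[1]{\textsf{AP-List-$#1$-LCA}}
\newcommand{\inter}[1]{\textsf{$#1$-Intersection}}
\newcommand{\prd}[1]{\textsf{$#1$-Product}}

\title{Listing and Verifying Lowest Common Ancestors in DAGs\\ in Truly Subcubic Time}
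\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a directed acyclic graph (DAG) may have several lowest common ancestors (LCAs). For $n$-vertex DAGs, [Mathialagan, Vassilevska Williams and Xu ICALP'22] showed how to list three LCAs for every pair of vertices in truly subcubic time. They asked whether subcubic time also suffices to detect the pairs with exactly $k$ LCAs for $k=3,4,5$, or to verify one candidate LCA per pair. We answer all of these questions positively:
\begin{itemize}
\item Six LCAs per pair can be listed deterministically in $O(n^{3-\eps})$ time for some $\eps>0$. In particular, the pairs with exactly $k$ LCAs can be detected in this time for every $k\le5$.
\item One candidate LCA per pair can be verified deterministically in $O(n^{2.9996})$ time.
\item Three LCAs per pair can be listed in randomized $O(n^{2.3661})$ time. This improves on $n^{2.5+o(1)}$ and matches the best known bound for a single LCA per pair.
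\end{itemize}
The first two results come from a truly subcubic algorithm that, given $n$ subsets of $[n]$ and an arbitrary list of $n^2$ five-tuples of them, computes the size of the intersection of every tuple.
\end{abstract}

\section{Introduction}

In a directed acyclic graph (DAG), a vertex is a lowest common ancestor (LCA) of $u$ and $v$ if it reaches both of them and none of its proper descendants does. The \aplca{} problem is to output one LCA for each pair of vertices that has one. LCAs in DAGs arise in inheritance hierarchies~\cite{AitKaci} and in phylogenetic networks~\cite{FH}. In contrast to trees, a pair can have many LCAs, so one also wants to list them.

Bender, Farach-Colton, Pemmasani, Skiena and Sumazin~\cite{BFPSS} broke the cubic bound for \aplca{}. Czumaj, Kowaluk and Lingas~\cite{CKL} lowered the exponent to $2.575$, and Grandoni, Italiano, {\L}ukasiewicz, Parotsidis and Uzna\'nski~\cite{GILPU} lowered it to $2.447$. The matrix multiplication exponent is now known to satisfy $\omega\le 9/4$~\cite{OpenAI}. Uzna\'nski~\cite{Uzn} extended this to rectangular products, and noted that the algorithm of~\cite{GILPU} then takes $O(n^{2.3661})$ time.

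Less is known about multiple LCAs. Kowaluk and Lingas~\cite{KL} handle the pairs with a unique LCA in $n^{\omega+o(1)}$ time. Eckhardt, M\"uhling and Nowak~\cite{EMN} list all LCAs in the time needed for an $n\times n^2\times n$ matrix product, currently $n^{3.125+o(1)}$. The work closest to ours is that of Mathialagan, Vassilevska Williams and Xu~\cite{MVX}. They detect the pairs with exactly two LCAs in $n^{\omega+o(1)}$ time, and they list three LCAs per pair in what is now $n^{2.5+o(1)}$ time. For listing four LCAs, and for verifying given LCAs, they had only the cubic brute-force algorithm. Under hyperclique hypotheses they proved lower bounds with exponents $5/2$, $8/3$, $14/5$ and $3$ for listing four, five, six and seven LCAs, and $5/2$ for verification.

Those hypotheses have since been refuted by Alman, Li, Pant, Pratt and Williams~\cite{ALPPW}, by Fischer~\cite{Fischer}, and by Chan, Itakura, Ma and Yu~\cite{CIMY}. This removes the evidence of hardness. It does not give LCA algorithms, because the reductions go from hypercliques to LCAs. To our knowledge the following questions have remained open. The first two make up the first open problem of~\cite{MVX}.
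\begin{enumerate}
\item For $k=3,4,5$, can the pairs with exactly $k$ LCAs be found in truly subcubic time?
\item Can one candidate LCA per pair be verified in truly subcubic time?
\item Can two or three LCAs per pair be listed as quickly as we can currently find one?
\end{enumerate}
We show that the answer to each is yes.

\subsection{Our results}

\subparagraph*{Detecting and listing up to six LCAs.}
We use the problem names of~\cite{MVX}. The problems \exact{k} and \atleast{k} ask which pairs have exactly $k$ and at least $k$ LCAs. The problem \lst{k} asks for $k$ LCAs of each pair, or all of them if there are fewer. Table~\ref{tab} compares the old and new bounds.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
Problem & Previous exponent & New exponent & Reference\\\hline
\lst{k}, $k=2,3$ & $2.5$ \cite{MVX,Uzn} & $2.3661$ & Theorem~\ref{thm:three}\\
\exact{3}, \atleast{4} & $3$ & $2.9996$ & Theorem~\ref{thm:main}\\
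\lst{4} & $3$ & $2.9998$ & Theorem~\ref{thm:main}\\
\exact{k}, $k=4,5$ & $3$ & $3-\eps$ & Theorem~\ref{thm:main}\\
\lst{k}, \atleast{k}, $k=5,6$ & $3$ & $3-\eps$ & Theorem~\ref{thm:main}\\
\apver{}, \ver{} & $3$ & $2.9996$ & Theorem~\ref{thm:ver}
\end{tabular}
\caption{Exponents of running times. The entries equal to $3$ are those of brute force.}
\label{tab}
\end{table}

\begin{restatable}{theorem}{MainThm}\label{thm:main}
There is an $\eps>0$ such that \lst{k} and \atleast{k} for $k\le6$, and \exact{k} for $k\le5$, have deterministic $O(n^{3-\eps})$ time algorithms. For \exact{3} and \atleast{4} the time is $O(n^{2.9996})$, and for \lst{4} it is $O(n^{2.9998})$.
\end{restatable}

The constant $\eps$ comes from a compactness argument, and we give no numerical value for it. Our method does not reach seven LCAs; Section~\ref{sec:open} explains why. For up to three LCAs we obtain a much larger saving.

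\begin{restatable}{theorem}{ThreeThm}\label{thm:three}
There is a Las Vegas algorithm that solves \lst{2} and \lst{3} in $n^{(3+\sqrt3)/2+o(1)}=O(n^{2.3661})$ time with high probability.
\end{restatable}

\subparagraph*{Verifying LCAs.}
In \apver{} each pair $u,v$ comes with a candidate $w_{u,v}$, and we must report which candidates are LCAs of their pairs. In \ver{} we only report whether all of them are.

\begin{restatable}{theorem}{VerThm}\label{thm:ver}
\apver{} and \ver{} have deterministic $O(n^{2.9996})$ time algorithms.
\end{restatable}

\subparagraph*{Counting intersections.}
Theorems~\ref{thm:main} and~\ref{thm:ver} follow from an algorithm for a more basic problem. In \inter{k} we are given $n$ subsets of $[n]$ and at most $n^2$ \emph{queries}, each a $k$-tuple of these sets. We must output the size of the intersection of each tuple.

\begin{restatable}{theorem}{InterThm}\label{thm:inter}
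\inter{3} has a deterministic $O(n^{2.9996})$ time algorithm, and \inter{5} has a deterministic $O(n^{3-\eps})$ time algorithm for some $\eps>0$.
\end{restatable}

For $k=2$ the problem is a single matrix product. For $k=3$, just writing down the intersections of the first two sets of all queries takes cubic time.

Our algorithm places polynomially many queries in a bundle, adds up their characteristic vectors, and multiplies the sums. This produces the desired products together with unwanted cross terms, as in Pan's trilinear aggregation~\cite{Pan}. We form the bundles so that in every cross term the binary names of two of the sets share many bits. The cross terms are thus queries with more structure than the original ones. For $k=3$ they can already be answered by matrix multiplication. For $k=5$ we repeat the process until two of the sets have almost the same name and can be merged.

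The design of the bundles is in the spirit of the induced matching covers of Alon, Moitra and Sudakov~\cite{AMS}. The hyperclique algorithms of~\cite{ALPPW,Fischer} also exchange indices to make factors share them, and also evaluate different terms in different orders. They work on a complete grid of indices, whereas our queries are an arbitrary $n^2$ of the $n^k$ tuples. Alman and Vassilevska Williams~\cite{AV} do allow an arbitrary query set, but for two sets per query and a much smaller universe.

\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation and states the matrix multiplication bounds we use. Section~\ref{sec:rel} reduces listing to \inter{k}, and Section~\ref{sec:inter} proves Theorem~\ref{thm:inter}. Theorems~\ref{thm:main} and~\ref{thm:three} are proved in Section~\ref{sec:list}, and Theorem~\ref{thm:ver} in Section~\ref{sec:ver}. Section~\ref{sec:open} lists open problems.

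\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For a DAG $G=(V,E)$, let $\Anc(u)$ be the set of vertices that reach $u$ and $\Desc(u)$ the set of vertices that $u$ reaches. Both contain $u$. The set of LCAs of $u$ and $v$ is $\lca(u,v)$. A \emph{chain} is a set of vertices totally ordered by reachability. An \emph{antichain} is a set in which no vertex reaches another. All our LCA algorithms first compute the transitive closure in $n^{\omega+o(1)}$ time~\cite{FM}.

We work on a word RAM with $O(\log n)$-bit words. Logarithms are binary, and $n$ is assumed to be sufficiently large. A bound $n^{c+o(1)}$ means $O(n^{c+\eta})$ for every fixed $\eta>0$.

\subsection{Variants of \aplca{}}
\begin{definition}[\exact{k}, \atleast{k}]
For all $u,v\in V$, report whether $|\lca(u,v)|=k$, respectively whether $|\lca(u,v)|\ge k$.
\end{definition}
\begin{definition}[\lst{k}]
For all $u,v\in V$, output $\min\{k,|\lca(u,v)|\}$ distinct members of $\lca(u,v)$.
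\end{definition}
\begin{definition}[\apver{}, \ver{}]
Given vertices $w_{u,v}$, report whether $w_{u,v}\in\lca(u,v)$ for each pair separately, respectively whether this holds for all pairs.
\end{definition}

\subsection{Rectangular Matrix Multiplication}
Let $\omega(a,b,c)$ be the exponent of an $n^a\times n^b$ by $n^b\times n^c$ matrix product. It is symmetric in its arguments.

\begin{fact}[{\cite[Theorem 1.1]{Uzn}; see also \cite{ABZ}}]\label{fact:mm}
Let $a\ge b\ge c>0$. Over a field of characteristic zero,
\[
\omega(a,b,c)=a+b\ \text{ if } c\le\frac{ab}{a+b},
\qquad\text{and}\qquad
\omega(a,b,c)\le\frac{(ab+bc+ca)^2}{4abc}\ \text{ otherwise.}
\]
\end{fact}

Each bound is attained, up to any fixed slack in the exponent, by recursing on one bilinear identity with rational coefficients. The bounds therefore apply to matrices of $O(\log n)$-bit integers, and also modulo every sufficiently large prime.

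\section{Relationship between \lst{k} and \inter{k}}\label{sec:rel}

Suppose that we know a set $\Lambda\subseteq\lca(u,v)$. Define the \emph{residual set} of the pair as
\[
R=\bigl(\Anc(u)\cap\Anc(v)\bigr)\setminus\bigcup_{a\in\Lambda}\Anc(a).
\]
The following observation also underlies the algorithms of~\cite{KL,MVX}.

\begin{claim}\label{cl:res}
Every vertex of $R$ with no proper descendant in $R$ belongs to $\lca(u,v)\setminus\Lambda$. Moreover, $R=\emptyset$ if and only if $\Lambda=\lca(u,v)$.
\end{claim}
\begin{proof}
Let $y\in R$. A descendant of $y$ reaches no member of $\Lambda$, since otherwise $y$ would. So every descendant of $y$ that is a common ancestor lies in $R$. This proves the first statement, and shows that $\Lambda\ne\lca(u,v)$ when $R\neq\emptyset$. Conversely, an LCA outside $\Lambda$ reaches no other common ancestor, so it lies in $R$.
\end{proof}

For $a\in\Lambda$ we have $\Anc(a)\subseteq\Anc(u)\cap\Anc(v)$. Inclusion--exclusion therefore gives the following identity of indicator functions:
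\begin{equation}\label{eq:ie}
\mathbf 1_R=\mathbf 1_{\Anc(u)}\mathbf 1_{\Anc(v)}+\sum_{\emptyset\ne\Lambda'\subseteq\Lambda}(-1)^{|\Lambda'|}\prod_{a\in\Lambda'}\mathbf 1_{\Anc(a)}.
\end{equation}
We combine it with the blocking of the topological order used in~\cite{CKL,MVX}.

\begin{lemma}\label{lem:list}
Let $k\ge2$ and $0<\eps\le1$ be constants. If \inter{k} takes $O(n^{3-\eps})$ time, then \lst{(k+1)} takes $O(n^{3-\eps/2})$ time. The reduction is deterministic.
\end{lemma}
\begin{proof}
Cut a topological order into $O(n^{\eps/2})$ intervals of $O(n^{1-\eps/2})$ vertices. Start with $\Lambda=\emptyset$ for every pair and perform $k+1$ rounds, so that $|\Lambda|\le k$ at the start of each round.

For an interval $X$, Equation~\eqref{eq:ie} gives $|R\cap X|$ for all pairs after $O(1)$ calls to \inter{k} on the sets $\Anc(a)\cap X$. (A query on fewer than $k$ sets repeats one of them.) For each pair with $R\ne\emptyset$, scan the last interval that meets $R$ and add the last vertex of $R$ to $\Lambda$. By Claim~\ref{cl:res}, this adds a new LCA whenever one exists. Membership in $R$ is tested in $O(1)$ time, so both the calls and the scans take $O(n^{3-\eps/2})$ time.
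\end{proof}

\section{Algorithms for \inter{k}}\label{sec:inter}

Throughout this section $2\le k\le5$. By padding, assume that $n=2^t$ with $t$ divisible by $4$. Let $\nu=\lceil\sqrt t\,\rceil$ and let $p$ be a prime with $2^{\nu-1}<p<2^\nu$.

\begin{definition}[\prd{k}]
We are given matrices $A_1,\dots,A_k$ over $\F_p$, each with $n$ columns. The rows of $A_j$ are indexed by all bit strings of some length, called \emph{labels}. We are also given a list of at most $n^2$ queries $q=(q_1,\dots,q_k)$, where $q_j$ is a label of $A_j$. For each query we must output
\[
\val(q)=\sum_{x\in[n]}\prod_{j=1}^kA_j[q_j,x].
\]
\end{definition}

There are $\Theta(2^\nu/\nu)$ choices of $p$, and $O(\sqrt t)$ of them have a product greater than $n$. By Chinese remaindering, \inter{k} thus reduces to $O(\sqrt t)$ instances of \prd{k} with $t$-bit labels.

\subsection{Aggregating Queries}

A \emph{layout} of an instance specifies a constant number $g$ of \emph{segments}, of lengths $d_1,\dots,d_g=\Theta(t)$. Segment $i$ is \emph{read} by one or more of the matrices, and occupies $d_i$ fixed positions in the labels of each of them. Different segments occupy disjoint positions. We require that, in every query, all matrices that read segment $i$ have the same string there. The layout divides the remaining positions of each matrix into a \emph{head} and a \emph{tail}.

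For a constant $0<\lambda\le0.01$, the layout is \emph{$\lambda$-admissible} if the following two conditions hold.
\begin{description}
\item[(A1)] We have $\sum_id_i\le\rho t$, and the $k$-tuple of heads takes $O(n^\varphi)$ values over the queries, for constants with $\rho\le0.9$ and $\varphi+\rho\le2-\lambda$.
\item[(A2)] Some head positions of each $A_j$ are designated as \emph{block positions}. A label of $A_j$ has at most $\theta_jt$ block positions and at most $\beta_jt+O(1)$ other positions, for constants with
\[
a_j:=2-\lambda-\theta_j>0\qquad\text{and}\qquad 0<\beta_j\le\frac{a_j}{a_j+1}.
\]
\end{description}

We will lengthen the segments slightly. Let $\nu'=\nu-\lceil2\log t\rceil$. The \emph{stretched length} of segment $i$ is $\hat d_i=\nu\lceil d_i/\nu'\rceil$, so $d_i\le\hat d_i\le d_i+o(t)$. Put $\hat d=\sum_i\hat d_i$. A \emph{splitting} is an ordered partition $\Omega=(\Omega_1,\dots,\Omega_g)$ of $[\hat d]$ with $|\Omega_i|=\hat d_i$. It defines a bijection from strings $\sigma\in\{0,1\}^{\hat d}$ to tuples $(\sigma|_{\Omega_1},\dots,\sigma|_{\Omega_g})$ of stretched segments.

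\begin{lemma}[Aggregation]\label{lem:agg}
Suppose we are given an instance of \prd{k}, a $\lambda$-admissible layout, and $L=\lceil n^\lambda\rceil$ splittings $\Omega^1,\dots,\Omega^L$. In deterministic $n^{3-\lambda+o(1)}$ time, the instance reduces to one instance for each non-constant \emph{pattern} $(\ell_1,\dots,\ell_k)\in[L]^k$.

The new instances have matrices $\hat A_1,\dots,\hat A_k$, whose labels consist of the old heads and tails and of stretched segments. Every query in the instance for $(\ell_1,\dots,\ell_k)$ satisfies the following.
\begin{enumerate}
\item[(i)] Its tuple of heads is the tuple of heads of some original query.
\item[(ii)] There is a $\sigma\in\{0,1\}^{\hat d}$ such that, whenever matrix $j$ reads segment $i$, this segment of the $j$th label equals the restriction of $\sigma$ to $\Omega^{\ell_j}_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The segments of the given queries may be distributed very unevenly. We first spread them out, using the self-reduction of polynomials along lines~\cite{BF}. We then form bundles.

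\subparagraph*{Extending the matrices.}
Pad segment $i$ with zeros and cut it into $\lceil d_i/\nu'\rceil$ digits of $\nu'$ bits, viewed as elements of $\F_p$. There are $m=\hat d/\nu=O(\sqrt t)$ digits in all. Fix a head, a tail and a column of $A_j$. The entry of $A_j$ is then a function of the digits that $A_j$ reads; let it be zero when a padding bit is nonzero. Interpolate this function by a polynomial over $\F_p$ of degree less than $2^{\nu'}$ in each digit. The matrix $\hat A_j$ lists all values of these polynomials, with each digit now written in $\nu$ bits. Rows in which some digit is at least $p$ are zero.

Extending one digit at a time costs $n^{o(1)}$ per entry. By (A2), $\hat A_j$ has at most $n^{\theta_j+\beta_j+1+o(1)}\le n^{3-\lambda+o(1)}$ entries.

Let $y_q\in\F_p^m$ be the digits of a query $q$. For $y\in\F_p^m$, let $q[y]$ be the query to $\hat A_1,\dots,\hat A_k$ with the heads and tails of $q$ and with digits $y$. Then $\val(q[y_q])=\val(q)$, and $\val(q[y])$ is a polynomial in $y$ of total degree at most $km2^{\nu'}\le 2kmp/t^2<p-1$. A univariate polynomial of degree less than $p-1$ sums to zero over $\F_p$. Hence, for any direction $\Delta_q\in\F_p^m$,
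\begin{equation}\label{eq:line}
\val(q)=-\sum_{\tau\in\F_p\setminus\{0\}}\val\bigl(q[y_q+\tau\Delta_q]\bigr).
\end{equation}

\subparagraph*{Forming bundles.}
Group the queries by their tuple of heads. Cut each group into \emph{batches} of $p^{m-1}$ queries, where the last batch may be smaller. Within a batch, choose the directions one by one so that, for every $\tau\ne0$, the points $y_q+\tau\Delta_q$ are distinct. An earlier query and a value of $\tau$ forbid one direction. So fewer than $p^m$ directions are forbidden, and a choice exists. Marking the forbidden directions takes $n^{\rho+o(1)}$ time per query, and $n^{2.9+o(1)}$ in total.

For a batch and a value $\tau\neq0$, call the queries $q[y_q+\tau\Delta_q]$ a \emph{sheet}. By~\eqref{eq:line} it suffices to answer the queries in all sheets. Within each group, arrange the sheets into \emph{stacks} of $L$ sheets, filling the last stack with empty sheets. A \emph{bundle} is a stack together with a string $\sigma\in\{0,1\}^{\hat d}$. It has $L$ slots. Slot $\ell$ holds the query of the $\ell$th sheet whose segments are $(\sigma|_{\Omega^\ell_1},\dots,\sigma|_{\Omega^\ell_g})$, and is empty if there is none. There is at most one such query, by our choice of directions. Every query of every sheet lies in exactly one bundle.

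A group of $M$ queries yields at most $Mp^{2-m}/L+p+1$ stacks. We have $2^{\hat d}\le 2^mp^m=n^{o(1)}p^m$ and $2^{\hat d}\le n^{\rho+o(1)}$. By (A1), the number of bundles is therefore at most
\[
n^{o(1)}\bigl(n^2/L+n^{\varphi+\rho}\bigr)\le n^{2-\lambda+o(1)}.
\]

\subparagraph*{The cross terms.}
Let $B$ be a bundle and let $q^\ell$ be the query in its slot $\ell$. With all sums over nonempty slots, define
\[
X_j[B,x]=\sum_\ell\hat A_j[q^\ell_j,x]\quad(2\le j\le k),\qquad P[B,x]=\prod_{j=2}^kX_j[B,x].
\]
For every nonempty slot $\ell_1$, expanding the product gives
\begin{equation}\label{eq:agg}
\sum_{x\in[n]}\hat A_1[q^{\ell_1}_1,x]\,P[B,x]=\sum_{\ell_2,\dots,\ell_k}\val\bigl(q_1^{\ell_1},q_2^{\ell_2},\dots,q_k^{\ell_k}\bigr).
\end{equation}
The term with $\ell_2=\dots=\ell_k=\ell_1$ is the value $\val(q^{\ell_1})$ that we want. We place every other term in the instance for its pattern $(\ell_1,\dots,\ell_k)$. Each instance receives at most one query per bundle, and so at most $n^2$ queries. Property (i) holds because all queries of a bundle have the same heads, and (ii) holds by the definition of the slots. Listing the cross terms and subtracting their values takes $L^kn^{2+o(1)}$ time.

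\subparagraph*{Computing the left side.}
Split the rows of $\hat A_j$ according to their block positions. This gives at most $n^{\theta_j}$ blocks of at most $n^{\beta_j+o(1)}$ rows. All rows of $\hat A_j$ used by one bundle have the same head, so they lie in one block. Sort the bundles by this block, and cut the bundles of each block into chunks of $\lceil n^{a_j}\rceil$, the last possibly smaller. The number of chunks is at most
\[
n^{2-\lambda-a_j+o(1)}+n^{\theta_j}=n^{\theta_j+o(1)}.
\]
For $j\ge2$, the rows of $X_j$ in a chunk are the product of an $\lceil n^{a_j}\rceil\times n^{\beta_j+o(1)}$ coefficient matrix with the block. We then form $P$ entry by entry. For $j=1$, we multiply the rows of $P$ in a chunk by the transpose of the block. The left sides of~\eqref{eq:agg} are among the resulting entries.

By (A2) and Fact~\ref{fact:mm}, each of these products takes $n^{a_j+1+o(1)}$ time. The total for each $j$ is $n^{\theta_j+a_j+1+o(1)}=n^{3-\lambda+o(1)}$.
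\end{proof}

The lemma is useful when parts of different splittings have large intersections.

\begin{lemma}\label{lem:design}
Let $g$ be constant, let $\delta>0$, and suppose that $g^2L\exp(-2\delta^2d)<1$. In $L^2g^{gd}d^{O(1)}$ time one can find $L$ ordered partitions of $[gd]$ into $g$ parts of size $d$, such that any two parts from different partitions share at least $(1/g-\delta)d$ elements.
\end{lemma}
\begin{proof}
By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, a uniformly random $d$-subset of $[gd]$ meets a fixed $d$-subset in fewer than $(1/g-\delta)d$ elements with probability at most $\exp(-2\delta^2d)$. By a union bound, any family of fewer than $L$ partitions can be extended by one more. We find it by exhaustive search.
\end{proof}

\subsection{Algorithm for Three Sets}

\begin{lemma}\label{lem:three}
\prd{3} with $t$-bit labels can be solved deterministically in $n^{2.99951+o(1)}$ time.
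\end{lemma}
\begin{proof}
Let $\lambda=0.0005$. In each matrix, the first $\lfloor0.383t\rfloor$ positions form the head and are all block positions. The next $\lfloor0.283t\rfloor$ positions form a segment read by this matrix alone. Condition (A1) holds with $\varphi=1.149$ and $\rho=0.849$. Condition (A2) holds with $\theta_j=0.383$, $\beta_j=0.617$ and $a_j=1.6165$.

Take the splittings from Lemma~\ref{lem:design} with $g=3$, $d=\hat d_1$ and $\delta=1/40$. Its hypothesis holds because $0.283/800>\lambda\ln2$, and it takes $O(n^2)$ time. Let $\gamma=0.0872$, which is less than $0.283\,(1/3-1/40)$. Then parts of different splittings share at least $\lceil\gamma t\rceil$ elements. Apply Lemma~\ref{lem:agg}, at a cost of $n^{2.9995+o(1)}$.

Fix a non-constant pattern. One of its entries differs from both others; by symmetry, say it is $\ell_3$. By property (ii), in every query of this pattern there are $\lceil\gamma t\rceil$ positions of $q_1$ that copy positions of $q_3$, and $\lceil\gamma t\rceil$ positions of $q_2$ that copy positions of $q_3$. All these positions depend only on the pattern.

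Enumerate the $O(n^\gamma)$ values of the bits shared by $q_2$ and $q_3$. For each value there are $n^{1-\gamma+o(1)}$ choices for each of $q_2$ and $q_3$. Given $q_3$, there are $n^{1-\gamma+o(1)}$ choices for $q_1$. Form the entrywise product of the two rows for every possible pair $(q_1,q_3)$. One matrix product then gives the inner products of these vectors with all possible rows $q_2$. By Fact~\ref{fact:mm} its exponent is
\[
\omega(2-2\gamma,1,1-\gamma)=\omega(1.8256,\,1,\,0.9128)<2.91081.
\]
There are fewer than $L^3$ patterns, so the total exponent is at most $3\lambda+\gamma+2.91081=2.99951$.
\end{proof}

\subsection{Algorithm for Five Sets}

With five matrices, the cross terms of one aggregation are still too hard to answer directly. We therefore aggregate repeatedly, making the labels $q_j$ agree with $q_1$ on more and more bits. When some $q_j$ agrees with $q_1$ on $3t/4$ bits, we merge $A_j$ into $A_1$.

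Let $\mathcal P_k$ be \prd{k} in which $A_1$ has labels of length $(9-k)t/4$ and the other matrices have labels of length $t$. Our goal is $\mathcal P_5$, where all labels have length $t$.

\begin{definition}
Let $3\le k\le5$ and $h=(h_2,\dots,h_k)\in[0,3/4]^{k-1}$. An instance of $\mathcal P_k$ is \emph{$h$-aligned} if, for every query $q$ and every $j\ge2$, the labels $q_1$ and $q_j$ agree in their first $\lfloor h_jt\rfloor$ positions. The point $h$ is \emph{good with saving $\eps$}, where $0<\eps\le1/4$, if some deterministic algorithm solves all $h$-aligned instances in $O(n^{3-\eps})$ time. It is \emph{good} if it is good with some saving.
\end{definition}

We first show that an algorithm for a good point tolerates small defects. Call a set $Y$ of positions of the first matrix \emph{tied to $j$} if we are given an injection $\iota$ from $Y$ to the positions of matrix $j$ such that, in every query and for every $i\in Y$, bit $i$ of $q_1$ equals bit $\iota(i)$ of $q_j$.

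\begin{lemma}\label{lem:robust}
Let $h$ be good with saving $\eps$. Consider an instance of \prd{k} whose labels are between $0$ and $e$ bits longer than those of $\mathcal P_k$. Suppose we are given sets $Y_2,\dots,Y_k$, totally ordered by inclusion, such that $Y_j$ is tied to $j$ and $|Y_j|\ge h_jt-e$. Then the instance can be solved in $O(2^{9e}n^{3-\eps})$ time. In particular, the good points form a relatively open subset of $[0,3/4]^{k-1}$.
\end{lemma}
\begin{proof}
Permute the positions of $A_1$ so that every $Y_j$ is a prefix. Permute the positions of each $A_j$ so that the partners of $Y_j$ come first, in the same order. Now $q_1$ and $q_j$ agree in their first $|Y_j|$ positions.

Classify the queries by the surplus bits at the end of each label and, for each $j\ge2$, by the XOR of $q_1$ and $q_j$ on the first $\lfloor h_jt\rfloor$ positions. There are at most $2^{ke}2^{(k-1)e}\le2^{9e}$ classes. For one class, keep only the rows with the specified surplus bits, delete these bits, and shift the labels of each $A_j$ by the specified XOR. This takes $n^{2.5+o(1)}$ time and gives an $h$-aligned instance of $\mathcal P_k$.

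For the last statement, let $h'$ be a point of the cube with $\|h'-h\|_\infty\le\eps/20$. An $h'$-aligned instance satisfies the hypothesis with $e=\lceil\eps t/20\rceil+1$, so it can be solved in $O(n^{3-\eps/2})$ time.
\end{proof}

The next lemma is the main step. Creating a new agreement between $q_1$ and one label can destroy old agreements with other labels. We use segments of very different lengths, so that in every cross term the gain far exceeds the loss.

\begin{lemma}\label{lem:step}
Let $h\in[0,3/4)^{k-1}$. If every point of $[0,3/4]^{k-1}$ with a larger coordinate sum is good, then $h$ is good.
\end{lemma}
\begin{proof}
Renumber $A_2,\dots,A_k$ so that $h_2\ge\dots\ge h_k$.

\subparagraph*{Constants.}
Choose $0<r_2\le0.001$ such that $3r_2$ is less than every positive difference between two of the numbers $3/4,h_2,\dots,h_k$. For $j=2,\dots,k$ in turn, let $h^{(j)}$ be $h$ with $h_j$ increased by $r_j/4$. By assumption $h^{(j)}$ is good, say with saving $\eps_j$. If $j<k$, set $r_{j+1}=\min\{r_j/3,\eps_j/100\}$. Finally, set
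\[
\lambda=\tfrac1{10}\min\{r_k,\eps_2,\dots,\eps_k\},\qquad H_j=\lfloor h_jt\rfloor,\qquad d_j=\lfloor r_jt\rfloor.
\]

\subparagraph*{The layout.}
Consider an $h$-aligned instance. For each $j\ge2$ we use two segments of length $d_j$.
\begin{itemize}
\item Segment $U_j$ occupies positions $H_j+d_j+1,\dots,H_j+2d_j$. It is read by $A_1$ and by every $A_i$ with $h_i>h_j$.
\item Segment $V_j$ occupies positions $H_j+1,\dots,H_j+d_j$. It is read only by $A_j$.
\end{itemize}
By the choice of $r_2$, the segment $U_j$ lies within the first $H_i$ positions if $h_i>h_j$, and after them otherwise. So all readers of $U_j$ have the same string there, and no $U_j$ read by $A_i$ meets $V_i$. For the same reason, $U_i$ and $U_j$ are disjoint when $h_i\ne h_j$. When $h_i=h_j$ and $i<j$, they are disjoint because $2d_j\le d_i$.

Let $\theta_j=0.39$ for $j\ge2$. Let $\theta_1$ be $0.39$, $0.75$ or $1.1$ according as $k$ is $5$, $4$ or $3$, and put $H_1=H_2$. For every $j\ge1$, the head of $A_j$ consists of the positions up to $\max\{\lfloor\theta_jt\rfloor,H_j\}$ that are not in segments. The block positions are the head positions up to $\lfloor\theta_jt\rfloor$.

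We check (A1). We can take $\rho=0.003\ge2\sum_jr_j$. The head positions of $A_j$ up to $H_j$ are also head positions of $A_1$, and they carry the same bits. So we can take
\[
\varphi=\max\{\theta_1,h_2\}+\sum_{j=2}^k\max\{0.39-h_j,0\}.
\]
For $k=5$, the first term and the term $j=2$ add up to at most $0.78$, so $\varphi\le1.95$. For $k=4$ we get $\varphi\le0.75+3\cdot0.39=1.92$, and for $k=3$ we get $\varphi\le1.1+2\cdot0.39=1.88$. Thus (A1) holds.

For (A2), a matrix with labels of length $st$ can use $\beta_j=s-\theta_j+\rho$. There are three cases, and the condition holds in each:
\[
\begin{array}{c|c|c|c}
s&\theta_j&\beta_j&a_j/(a_j+1)\\\hline
1&0.39&0.613&>0.616\\
1.25&0.75&0.503&>0.555\\
1.5&1.1&0.403&>0.473
\end{array}
\]

\subparagraph*{The splittings.}
Reserve a separate set of $2\hat d_j$ positions of $\sigma$ for each pair $U_j,V_j$. Apply Lemma~\ref{lem:design} to this set with $g=2$, $\delta=1/4$ and $L=\lceil n^\lambda\rceil$. Its hypothesis holds because $\lambda\ln2<r_j/8$, and its running time is negligible. The $\ell$th splitting assigns the two parts of the $\ell$th partition to $U_j$ and $V_j$, for every $j$. Now apply Lemma~\ref{lem:agg}.

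\subparagraph*{Solving the new instances.}
Fix a non-constant pattern, and let $j$ be the least index with $\ell_j\ne\ell_1$. We show that its instance satisfies the hypothesis of Lemma~\ref{lem:robust} for the point $h^{(j)}$.

For $i\ge2$, let $Y_i$ consist of the positions of $\hat A_1$ that arise from the first $H_i$ positions of $A_1$, except those in the stretched segments $U_{j+1},\dots,U_k$. We claim that $Y_i$ is tied to $i$, with the corresponding positions of $\hat A_i$ as partners. For head positions this follows from property (i). Any other position of $Y_i$ lies in a segment $U_m$ with $m\le j$ and $h_i>h_m$. Then $i<m\le j$, so $\ell_i=\ell_1$. By property (ii), $q_1$ and $q_i$ have the same string in $U_m$. This proves the claim.

Next we enlarge $Y_j$. Since $\ell_j\ne\ell_1$, at least $d_j/4$ positions of $\sigma$ are assigned to $U_j$ by splitting $\ell_1$ and to $V_j$ by splitting $\ell_j$. Add the corresponding positions of $U_j$ to $Y_j$. They were not in $Y_j$ before. By property (ii) they have partners in $V_j$, which contains none of the earlier partners. So $Y_j$ is still tied to $j$.

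The sets remain totally ordered by inclusion. Indeed, $Y_i$ contains the old $Y_j$ and all of $U_j$ when $h_i>h_j$, and $Y_i\subseteq Y_j$ when $h_i\le h_j$. Since $\sum_{m>j}r_m\le0.015\eps_j$, for every $i\geq 2$ we have
\[
|Y_i|\ge h^{(j)}_it-0.015\eps_jt-2.
\]
Stretching has lengthened the labels by only $o(t)$ bits. Lemma~\ref{lem:robust} therefore applies with $e=\lceil\eps_jt/50\rceil$, and solves the instance in $O(n^{3-0.8\eps_j})\le O(n^{3-8\lambda})$ time.

There are $O(n^{5\lambda})$ patterns. Including the cost of Lemma~\ref{lem:agg}, the total time is $n^{3-\lambda+o(1)}$. Hence $h$ is good.
\end{proof}

\InterThm*

\begin{proof}
The bound for \inter{3} follows from Lemma~\ref{lem:three} and Chinese remaindering. For \inter{5}, we show by induction on $k=2,\dots,5$ that $\mathcal P_k$ has a deterministic truly subcubic algorithm. The problem $\mathcal P_2$ is solved by one matrix product, whose exponent is $\omega(7/4,1,1)\le81/28<3$.

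Let $k\ge3$. First, every point $h$ with some $h_j=3/4$ is good. In an $h$-aligned instance, the pair $(q_1,q_j)$ is determined by $q_1$ and the last $t/4$ bits of $q_j$. Replace $A_1$ and $A_j$ by one matrix whose row with this longer label is the entrywise product of the two rows. This takes $O(n^{2.75})$ time and gives an instance of $\mathcal P_{k-1}$.

Now suppose that some point of $[0,3/4]^{k-1}$ is not good. By Lemma~\ref{lem:robust} such points form a compact set, so one of them, $h$, has the largest coordinate sum. By the previous paragraph all coordinates of $h$ are below $3/4$. Then Lemma~\ref{lem:step} shows that $h$ is good, a contradiction. In particular the point $0$ is good. Every instance of $\mathcal P_k$ is $0$-aligned, which completes the induction.
\end{proof}

\section{\aplca{} Listing Algorithms}\label{sec:list}

Our main theorem now follows from Sections~\ref{sec:rel} and~\ref{sec:inter}.

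\MainThm*

\begin{proof}
Lemma~\ref{lem:list} and Theorem~\ref{thm:inter} solve \lst{6} in truly subcubic time and \lst{4} in $O(n^{2.9998})$ time. The output of \lst{6} determines $\min\{6,|\lca(u,v)|\}$ for every pair, so it solves all problems in the first sentence.

For \exact{3} and \atleast{4}, first run the deterministic $O(n^{2.529})$ time algorithm for \lst{3} from~\cite[Theorem 3]{MVX}. Let $\Lambda$ be the list it returns for a pair. Using~\eqref{eq:ie}, compute $|R|$ for all pairs with $O(1)$ calls to \inter{3}. By Claim~\ref{cl:res}, a pair has at least four LCAs if $R\ne\emptyset$, and exactly $|\Lambda|$ LCAs otherwise.
\end{proof}

For up to three LCAs, Equation~\eqref{eq:ie} involves only pairwise intersections. We combine it with the decomposition of Grandoni et al.~\cite{GILPU}. In the rest of this section, let
\[
\xi=\frac{1+\sqrt3}4,\qquad C=\lceil n^\xi\rceil,\qquad K=\lceil n^{1-\xi}\rceil.
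\]
Fact~\ref{fact:mm} gives $\omega(1,\xi,1)\le3\xi$. Our target exponent is $1+2\xi=(3+\sqrt3)/2$.

\begin{fact}[\cite{GILPU}]\label{fact:dec}
Given a transitively closed $n$-vertex DAG and an integer $1\le C\le n$, one can partition its vertices into at most $C$ chains and $O(n/C)$ antichains in $O(n^2)$ time.
\end{fact}

In~\cite{GILPU} the chains are handled by a $(\max,\min)$-product. We need sums of minima above a threshold instead. We obtain them with the row and column balancing of Duan and Pettie~\cite{DP}. Let $f_\tau(y)=y$ if $y\ge\tau$, and $f_\tau(y)=0$ otherwise.

\begin{lemma}\label{lem:thr}
An $n\times C$ matrix $M$ with entries in $\{0,\dots,n\}$ can be preprocessed in $n^{1+2\xi+o(1)}$ time so that, given rows $a,b$ and a threshold $\tau$, the sum
\[
S_\tau(a,b)=\sum_cf_\tau\bigl(\min\{M[a,c],M[b,c]\}\bigr)
\]
can be computed in $O(n^{2\xi-1})$ time.
\end{lemma}
\begin{proof}
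Sort the cells $(a,c)$ by value, breaking ties arbitrarily, and call this order $\prec$. The values $S_\tau(a,a)$ are suffix sums of the sorted row $a$. For $a\ne b$ we have $S_\tau(a,b)=D_\tau(a,b)+D_\tau(b,a)$, where $D_\tau(a,b)$ is the sum of $f_\tau(M[a,c])$ over the $c$ with $(a,c)\prec(b,c)$.

Cut the sorted list into $K$ buckets of $O(nC/K)$ cells. Within each bucket, cut the cells of each row, in sorted order, into \emph{row pieces} of $\lceil C/K\rceil$ cells. Likewise cut the cells of each column into \emph{column pieces} of $\lceil n/K\rceil$ cells. Last pieces may be smaller. A bucket has $O(n)$ row pieces and $O(C)$ column pieces. For every row piece $I$ and every row $b$ we compute
\[
E(I,b)=\sum_{(a,c)\in I,\ (a,c)\prec(b,c)}M[a,c].
\]
First consider the terms in which the entire column piece of $(a,c)$ precedes $(b,c)$. They are summed by one $O(n)\times O(C)\times n$ product per bucket. The left factor holds the value of the cell, if any, shared by a row piece and a column piece. The right factor indicates whether a piece of column $c$ entirely precedes $(b,c)$. These products take $Kn^{3\xi+o(1)}$ time. In every other term, $(a,c)$ and $(b,c)$ lie in the same column piece. We enumerate all such pairs in $O(n^2C/K)$ time. Both bounds are $n^{1+2\xi+o(1)}$.

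For all $a$ and $b$, store the suffix sums of $E(\cdot,b)$ along the pieces of row $a$. This takes $O(n^2K)$ time. To compute $D_\tau(a,b)$, find the first cell of row $a$ with value at least $\tau$ by binary search, scan the rest of its piece, and add one suffix sum. The time is $O(C/K+\log n)=O(n^{2\xi-1})$.
\end{proof}

\ThreeThm*

\begin{proof}
Apply Fact~\ref{fact:dec} to the transitive closure, and let $W$ be the union of the antichains. The \emph{level} of $v$ is the largest number of vertices of $W$ on a path ending at $v$, counting $v$ itself. There are $O(K)$ levels, and they can be computed in $O(n^2)$ time. Sort the vertices by level. Within a level put the vertices of $W$ first, and break the remaining ties by a fixed topological order.

Along an edge the level never decreases, and it increases if the edge enters a vertex of $W$. So the new order is topological, and the set $W_i$ of vertices of $W$ at level $i$ is both an antichain and an interval of the order. Identify $V$ with $[n]$ in this order.

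We perform three rounds. In each round every pair has $|\Lambda|\le2$, and we find two candidates in its residual set $R$, whenever they exist. The first is any vertex of $R$ in the last $W_i$ that meets $R$. The second is the largest vertex of $R\setminus W$. We add the larger candidate $y$ to $\Lambda$.

To see that this is correct, suppose that $y$ has a proper descendant $y'\in R$. Then $y'$ exceeds every candidate, so it lies in $W$, and hence in the last $W_i$ that meets $R$. The vertex $y$ lies between the first candidate and $y'$, so $y\in W_i$ as well. This is impossible in an antichain. By Claim~\ref{cl:res}, $y$ is a new LCA.

\subparagraph*{The first candidate.}
Let $f$ assign $O(\log n)$-bit weights to $W$. For each $i$, a matrix product gives the weight of $\Anc(a)\cap\Anc(b)\cap W_i$ for all $a,b$ in $\lceil|W_i|/C\rceil\,n^{3\xi+o(1)}$ time. By~\eqref{eq:ie}, we get the weight of $R\cap W_i$ for all pairs and all $i$ in $n^{1+2\xi+o(1)}$ total time. Taking $f=1$ identifies the last $W_i$ that meets $R$.

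To extract a vertex we use the usual sampling of witnesses~\cite{Seidel}. For each $0\le s\le\lceil\log n\rceil$, draw $O(\log n)$ sets $Z$ that contain each vertex independently with probability $2^{-s}$. For each $Z$, use the weights $f(z)=\mathbf 1_Z(z)$ and $f(z)=z\mathbf 1_Z(z)$. With high probability, every nonempty set $R\cap W_i$ meets some $Z$ in exactly one vertex. The first weight detects this event and the second names the vertex. If some pair is left without its vertex, we sample again.

\subparagraph*{The second candidate.}
Let $M[a,c]$ be the largest ancestor of $a$ on chain $c$, or $0$ if there is none. For a pair $u,v$ put
\[
y_c=\min\{M[u,c],M[v,c]\},\qquad z_c=\max_{a\in\Lambda}M[a,c],
\]
with $z_c=0$ if $\Lambda=\emptyset$. Then $z_c\le y_c$. The ancestors of a vertex form a prefix of each chain, so the vertices of $R$ on chain $c$ are those of the chain in the interval $(z_c,y_c]$. Therefore $R\setminus W$ contains a vertex that is at least $\tau$ if and only if
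\[
\sum_c\bigl(f_\tau(y_c)-f_\tau(z_c)\bigr)>0.
\]
If $\Lambda=\emptyset$, this sum is $S_\tau(u,v)$. If $\Lambda=\{a,b\}$, possibly with $a=b$, it is
\[
S_\tau(u,v)-S_\tau(a,a)-S_\tau(b,b)+S_\tau(a,b).
\]
By Lemma~\ref{lem:thr}, binary search on $\tau$ finds the second candidates of all pairs in $n^{1+2\xi+o(1)}$ time.
\end{proof}

\section{\apver{}}\label{sec:ver}

Verification needs only one intersection query per pair.

\VerThm*

\begin{proof}
The set $\Desc(w)\cap\Anc(u)\cap\Anc(v)$ is empty unless $w$ is a common ancestor of $u$ and $v$. If $w$ is one, the set consists of $w$ and those proper descendants of $w$ that are common ancestors. So $w\in\lca(u,v)$ if and only if the set has exactly one element. We compute its size for $w=w_{u,v}$ and all pairs $u,v$ by applying Theorem~\ref{thm:inter} to the $2n$ sets $\Anc(a)$ and $\Desc(a)$.
\end{proof}

\section{Open problems}\label{sec:open}
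\begin{enumerate}
\item Are \exact{6} and \lst{7} truly subcubic? By Lemma~\ref{lem:list} it would suffice to solve \inter{6}. For $t$-bit labels, condition (A2) forces $\theta_j>(3-\sqrt5)/2\approx0.382$. For arbitrary queries, (A1) needs the heads to have total length below $2t$. Five heads fit and six do not.
\item What explicit exponent can be achieved for \inter{5}? Can Theorem~\ref{thm:inter} be proved from weaker bounds than Fact~\ref{fact:mm}?
\item The maximum witness product reduces to \apver{}~\cite{MVX} and can be computed in $n^{2.5+o(1)}$ time~\cite{CKL,Uzn}. Can \apver{} be solved as quickly?
\end{enumerate}

\end{document}
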